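\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage{enumerate}
\usepackage[only,llbracket,rrbracket]{stmaryrd}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\SBV}{\mathrm{SBV}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
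\newtheorem{openproblem}[theorem]{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Zeros under the heat flow fill areas or lie on curves]
{Zeros of polynomials under the heat flow\\ fill areas or lie on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the structure of the limiting zero distributions of high-degree polynomials evolving under the heat flow, with no assumption on the polynomials. For almost every complex time, each such distribution is the sum of an absolutely continuous measure and a measure with an arc-length density on countably many Lipschitz curves. Atoms and fractal components can therefore be present only at a null set of times. At every time, the absolutely continuous part is transported along a fixed family of straight lines. If the initial Stieltjes transform is Lipschitz, the decomposition holds at all but countably many real times, and the push-forward formula of the heat flow conjecture extends past the formation of singularities. An example shows that, without a hypothesis on the initial zeros, the decomposition can fail on a whole interval of real times. The proof rests on a regularity theorem for a non-convex Hamilton--Jacobi equation, in which plurisubharmonicity in complex time takes the place of an entropy condition.
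\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The subject of this paper is the shape of the zero set of a polynomial of large degree after the heat flow has produced singularities. We start with the case of real zeros, where the answer is known.

Let $P_n$ be real-rooted of degree $n$, with uniformly bounded zeros and limiting zero distribution $\nu_0$. For $t>0$, the zeros of $\exp\{-\frac t{2n}\partial_z^2\}P_n$ are asymptotically distributed according to the free convolution of $\nu_0$ with a semicircle law \cite{VW,Kab}. Biane \cite{Biane} proved that this convolution has a density on the real line, however irregular $\nu_0$ may be.

For complex zeros, the \emph{heat flow conjecture} of Hall and Ho \cite{HH} predicts that a sufficiently regular $\nu_0$ is, for small $t$, pushed forward by $T_t(w)=w+tm_0(w)$, where $m_0$ is the Stieltjes transform of $\nu_0$. Hall, Ho, Jalowy and Kabluchko \cite{HHJK} proved this for random polynomials with independent coefficients, whose zeros are asymptotically isotropic. They also found that the description breaks down at a time $t_{\mathrm{sing}}$. In their examples and simulations, part of the zeros then condenses onto curves while the rest continues along straight lines. Their theorems describe the limit near regular points and after the final collapse to the semicircle law, and they identify the singular part for a family of Littlewood--Offord polynomials.

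The conjecture has since been settled. After work of Assiotis \cite{As} on Gaussian matrices, Jalowy \cite{Ja} on independent zeros and Vu \cite{Vu} on elliptic laws, Hall and Vu \cite{HV} proved it for all sequences with Lipschitz $m_0$; they report an independent proof claimed by Chandler \cite{Ch}. Hall and Vu also show that, for Lipschitz $m_0$, the limit exists at all times, has a Lipschitz potential given by a min--max formula, and has no atoms. For powers of a fixed polynomial, H\"ofert, Jalowy and Kabluchko \cite{HJK} show that the limit is supported on curves.

These results leave open what kind of measure the limit is in general. Are the singularities always curves? Can a fractal component be created, or survive from the initial distribution? Does the mass that is not singular still travel along straight lines? We answer these questions for arbitrary polynomials. Our results are as follows.
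\begin{itemize}
\item For almost every complex $t$, every subsequential limit $\nu_t$ is an absolutely continuous measure plus an arc-length measure on countably many Lipschitz curves. The density on the curves is the jump of the Stieltjes transform divided by $2\pi$ (Theorem~\ref{theo:structure}). This is a planar counterpart of Biane's theorem.
\item For every $t$, the absolutely continuous part of $\nu_t$ is carried by a fixed family of straight lines with fixed weights (Theorem~\ref{theo:transport}).
\item In the isotropic setting of \cite{HHJK}, the decomposition holds for almost every $t>0$ (Corollary~\ref{cor:isotropic}).
\item If $m_0$ is Lipschitz, it holds for all but countably many real $t$. The absolutely continuous part is then the push-forward under $T_t$ of a portion of $\nu_0$, and mass on the curves moves with the mean of the two boundary values of the Stieltjes transform (Theorem~\ref{theo:lipschitz}).
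\item In general, the exceptional set of times can contain an interval (Example~\ref{ex:stripes}).
\end{itemize}

For general initial zeros there is no formula for $\nu_t$ to work with. Indeed, $\nu_t$ is not even determined by $\nu_0$: the polynomials $z^n-1$ and the Kac polynomials have the same initial limit and different later ones \cite{HHJK}. We use only two properties shared by all limits. The logarithmic potential is plurisubharmonic in the pair $(z,t)$, and it solves a Hamilton--Jacobi equation. The central step is the estimate \eqref{eq:main_estimate}, which shows that these properties force the Hessian of the potential to be a measure.

Section~\ref{sec:main} states the results and Section~\ref{sec:examples} gives examples. Section~\ref{sec:PDE} formulates the underlying PDE theorem, explains the idea and discusses related work on conservation laws. The proofs occupy Sections~\ref{sec:lines}--\ref{sec:proof_lipschitz}.

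\section{Main results}\label{sec:main}

\subsection{Notation and limit flows}
Let $P_n$ be a nonzero polynomial of degree at most $n$. For $t\in\C$ put
\[
P_n(z;t)=\exp\Big\{-\frac t{2n}\partial_z^2\Big\}P_n(z),
\qquad
\llbracket P_n(\cdot\,;t)\rrbracket=\frac1n\sum_{z:\,P_n(z;t)=0}\delta_z,
\]
with zeros counted according to multiplicity. The symbols $\partial_z,\partial_{\bar z},\partial_t$ denote Wirtinger derivatives. We write $\dd A$ for area on $\C$, $\dd V$ for volume on $\C^2$, $\cH^k$ for Hausdorff measure and $B(z,r)$ for a disk.

\begin{definition}
A family of measures $(\nu_t)_{t\in\C}$ is a \emph{limit flow} of $(P_n)$ if, along some subsequence, $\llbracket P_n(\cdot\,;t)\rrbracket\to\nu_t$ vaguely for every $t\in\C$. Its Stieltjes transform is
\[
m_t(z)=\int_\C\frac{\nu_t(\dd y)}{z-y},\qquad\text{so that}\qquad \partial_{\bar z}m_t=\pi\nu_t .
\]
\end{definition}

\begin{proposition}\label{prop:compact}
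Every sequence $(P_n)$ has a limit flow, and every limit flow is vaguely continuous in $t$. If $\nu_0$ is a probability measure, then so is every $\nu_t$, and the convergence is weak.
\end{proposition}

A locally integrable function $f$ belongs to $\BV_\loc$ if its distributional derivative $Df$ is a locally finite measure. This measure then splits into three parts: an absolutely continuous part, a \emph{jump part} and a \emph{Cantor part} $D^cf$. The jump part lives on a countably rectifiable set of codimension one, across which $f$ has two approximate one-sided limits $f^+\neq f^-$. The space $\SBV_\loc$ consists of the functions with $D^cf=0$. At points of approximate continuity we let $f^+=f^-$ be the approximate limit, and we put $f^*=(f^++f^-)/2$. See \cite{AFP} for these notions.

\subsection{Areas and curves}

\begin{theorem}[Main Theorem]\label{theo:structure}
Let $(\nu_t)$ be a limit flow of an arbitrary sequence of polynomials. For almost every $t\in\C$, the function $m_t$ belongs to $\SBV_\loc(\C)$, and
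\begin{equation}\label{eq:decomposition}
\nu_t=\rho_t\,\dd A+\frac{|m_t^+-m_t^-|}{2\pi}\,\cH^1|_{\Gamma_t}.
\end{equation}
Here $\rho_t\in L^1(\C)$, and the jump set $\Gamma_t$ of $m_t$ is covered, up to an $\cH^1$-null set, by countably many Lipschitz curves.
\end{theorem}

For such $t$, the measure $\nu_t$ gives no mass to sets of zero length. A set of zero area carries mass only where it meets the curves. In particular, $\nu_t$ has no component of dimension other than $1$ or $2$, and no purely unrectifiable component of dimension $1$.

\begin{corollary}\label{cor:isotropic}
Let $P_n(z)=\sum_{k=0}^n\xi_ka_{k;n}z^k$ be random polynomials with independent coefficients satisfying conditions \textup{(A1)} and \textup{(A2)} of \cite{HHJK}, for instance the Kac polynomials. Then the limit $\nu_t$ found there has the form \eqref{eq:decomposition} for almost every $t>0$.
\end{corollary}

\subsection{Transport along straight lines}
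A point $\ell=(w,p)\in\C^2$ stands for the line with initial position $w$ and velocity $p$. Its position at time $t$ is $\pi_t(\ell)=w+tp$.

\begin{theorem}\label{theo:transport}
Let $(\nu_t)$ be a limit flow of an arbitrary sequence of polynomials. There are a countably $2$-rectifiable Borel set $\Lambda\subset\C^2$, a $\sigma$-finite measure $\omega$ on $\Lambda$ and open sets $D(\ell)\subset\C$, $\ell\in\Lambda$, with the following properties. For every $t\in\C$, with $\Lambda_t=\{\ell\in\Lambda: t\in D(\ell)\}$:
\begin{enumerate}[(a)]
\item $\pi_t$ maps $\Lambda_t$ injectively onto a set of full Lebesgue measure;
\item for almost every $z$, the line in $\Lambda_t$ with position $z$ has velocity $m_t(z)$;
\item the absolutely continuous part of $\nu_t$ is $\nu_t^{\ac}=(\pi_t)_\#(\omega|_{\Lambda_t})$.
\end{enumerate}
\end{theorem}

Thus each line carries a fixed amount of mass at constant velocity during an open set of times. The theorem concerns the limiting measures; it makes no claim about individual zeros.

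\subsection{Lipschitz initial data}
A null set of complex times may contain the real axis. In the setting of the heat flow conjecture we can treat prescribed times. Suppose that $\deg P_n=n$ and that $\llbracket P_n\rrbracket$ converges weakly to a compactly supported probability measure $\nu_0$ with Lipschitz Stieltjes transform $m_0$. By \cite[Theorem~1.12]{HV}, the limit flow is then unique.

\begin{theorem}\label{theo:lipschitz}
In this setting, with $T_t(w)=w+tm_0(w)$, the following hold.
\begin{enumerate}[(a)]
\item For every $t\in\C$ there is a Borel set $S_t\subset\C$ on which $T_t$ is injective and such that $\nu_t^{\ac}=(T_t)_\#(\nu_0|_{S_t})$.
\item For every $t\in\C$ we have $m_t\in\BV_\loc(\C)$ and
\[
\partial_t\int f\,\dd\nu_t=\int m_t^*\,\partial_zf\,\dd\nu_t,\qquad f\in C_c^\infty(\C).
\]
\item The decomposition \eqref{eq:decomposition} holds whenever the Jacobian of $T_t$ is nonzero almost everywhere. On each real line through $0$, this is the case for all but countably many $t$.
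\end{enumerate}
\end{theorem}

Part (b) confirms, at the level of measures, the rule for the motion of zeros on a curve that was suggested in \cite{HHJK} for Littlewood--Offord polynomials. Theorem~\ref{theo:lipschitz} uses the min--max formula of \cite{HV}. Theorems~\ref{theo:structure} and~\ref{theo:transport} do not.

\section{Examples}\label{sec:examples}

\begin{example}[Both parts occur]
For Weyl polynomials, $\nu_t$ is uniform on an ellipse when $|t|<1$ and is a semicircle law when $|t|\ge1$. Here $\omega$ is the circular law placed on the lines $(w,\bar w)$, $|w|\le 1$. For Littlewood--Offord polynomials with parameter $\beta>1/2$ and $0<t<1$, both terms in \eqref{eq:decomposition} are present, and the second has mass $t^{1/(2\beta-1)}$. See \cite{HHJK} for both computations.
\end{example}

\begin{example}[Rough initial zeros]
Every probability measure occurs as $\nu_0$, for instance the natural measure on a planar Cantor set or on the von Koch curve. Whichever polynomials are used to approximate it, the fractal structure is absent at almost every time.
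\end{example}

\begin{example}[An interval of exceptional times]\label{ex:stripes}
Let $F$ be the Cantor function, extended by $0$ and $1$ outside $[0,1]$. Put $G(y)=\int_0^yF$ and $c(\alpha)=\sup_y(\alpha y-G(y))$ for $\alpha\in[0,1]$. With independent standard complex Gaussians $\xi_k$, the function
\[
f_n(z,t)=\sum_{k=0}^n\xi_k\,\eee^{-nc(k/n)}\,\eee^{-\ii kz+k^2t/(2n)}
\]
solves $\partial_tf_n=-\frac1{2n}\partial_z^2f_n$. For purely imaginary $t$, it is a random polynomial in $\eee^{-\ii z}$ with exponential profile $-c$. By \cite{KZ}, $\frac1n\log|f_n(z,t)|\to G(\Im z)\geq 0$ in probability.

Let $P_N$ be the Taylor polynomial of $f_n(\cdot,0)$ of degree $N=Mn$. The $j$-th Taylor coefficient is at most $\eee^{O(n)}(\eee n/j)^j$, and
\begin{equation}\label{eq:hermite_bound}
|\eee^{-\frac s2\partial_z^2}z^j|\le\big(|z|+\sqrt{j|s|}\big)^j,\qquad s\in\C.
\end{equation}
(The left side is $|\mathbb E(z+\ii\sqrt s\,X)^j|$ with $X$ standard normal.) Hence, if $M$ is a large constant, $|P_N(z;Mt)-f_n(z,t)|\le\eee^{-n}$ for $|z|,|t|\le2$ and large $n$. It follows that some realization of $(P_N)$ has a limit flow that equals
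\[
(2\pi M)^{-1}\,\dd x\otimes\dd F(y)\qquad\text{in } B(0,2),\quad z=x+\ii y,
\]
on a whole interval of imaginary times. This measure has dimension $1+\log2/\log3$. Rotating $z$ by $\pi/4$ turns the interval into a real one. So the passage to complex time in Theorem~\ref{theo:structure} cannot be avoided, and Theorem~\ref{theo:lipschitz}(c) needs a hypothesis on $\nu_0$.
\end{example}

\section{A PDE perspective}\label{sec:PDE}

\subsection{Plurisubharmonic solutions}
Away from the zeros, $u_n=\frac1n\log|P_n(z;t)|$ satisfies
\begin{equation}\label{eq:finite_n}
\partial_tu_n+(\partial_zu_n)^2=-\frac1{2n}\partial_z^2u_n,
\end{equation}
as observed in \cite{HH,HHJK}. The following notion describes what survives in the limit.

\begin{definition}\label{def:solution}
A \emph{solution} is a plurisubharmonic function $U$ on $\C^2$ such that $U(z,t)\le C(1+|z|+|t|)$ for some $C$, no slice $U(\cdot,t)$ is identically $-\infty$, and
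\begin{equation}\label{eq:HJ}
\partial_t\varphi+(\partial_z\varphi)^2=0
\end{equation}
at every local maximum point of $U-\varphi$, for every real $\varphi\in C^2$. We write $m=2\partial_zU$, $m_t=m(\cdot,t)$ and $\nu_t=\frac1{2\pi}\Delta_zU(\cdot,t)$.
\end{definition}

\begin{proposition}\label{prop:limit_solution}
For every limit flow there is a solution $U$ with the same $\nu_t$ and $m_t$ for all $t\in\C$.
\end{proposition}

\begin{theorem}\label{theo:PDE}
Let $U$ be a solution.
\begin{enumerate}[(a)]
\item The distribution $\partial_zm$ is a measure on $\C^2$. For every nonnegative $\chi\in C_c^1(\C^2)$,
\begin{equation}\label{eq:main_estimate}
\int\chi\,\dd|\partial_zm|\le2\pi\iint\chi\,\dd\nu_t\,\dd A(t)+\int|\partial_t\chi+m\,\partial_z\chi|\,\dd V.
\end{equation}
\item For almost every $t$, we have $m_t\in\SBV_\loc(\C)$.
\end{enumerate}
\end{theorem}

Up to a constant, $\partial_zm_t$ is the Beurling transform of $\nu_t$. The Beurling transform of a measure is in general not a measure. So \eqref{eq:main_estimate} is an endpoint Calder\'on--Zygmund inequality that is false at a fixed time and becomes true after averaging along the flow.

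\subsection{Heuristics}
Put $A=\partial_zm$ and $B=\partial_{\bar z}m\ge0$ at a point where $m_t$ is differentiable. If the nearby lines are followed for a complex time $\tau$, the area they occupy is multiplied by $|1+\tau A|^2-|\tau|^2B^2$. When $|A|$ is much larger than $B$, this factor vanishes for some $\tau$ of size $1/|A|$. So these lines must end within that time. Lines end by running into the singular part of $\nu_t$, and the rate at which they do so is bounded by its mass, because $\nu_t$ is positive. Large second derivatives are therefore paid for with mass, which is \eqref{eq:main_estimate}. The argument needs all complex directions of $\tau$.

For part (b), we show that a Cantor part of $Dm$ would have to sit on the fixed rectifiable surface $\Lambda$. The projection $\pi_t$ would be degenerate there. But each tangent plane of $\Lambda$ is degenerate for at most a circle or a line of times.

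\subsection{Related work}
For convex equations, $\SBV$ regularity of entropy or viscosity solutions at all but countably many times is due to Ambrosio and De Lellis \cite{ADL} in one dimension and to Bianchini, De Lellis and Robyr \cite{BDR} in general. Their proofs start from one-sided bounds such as semiconcavity. No such bound is available here: for real $t$ the Hamiltonian in \eqref{eq:HJ} is $\frac12(p_x^2-p_y^2)$, and the flow is reversible. Our use of test functions on the space of lines is in the spirit of the kinetic formulation of conservation laws \cite{LPT,DOW}. The regularization by sup-convolution comes from the theory of viscosity solutions \cite{CIL}. The closest precursor of Lemma~\ref{lem:line} is the local transport theorem \cite[Theorem~2.5]{HV}, which treats unique global maximizers of the potential minus a quadratic form by a norm identity of Assiotis \cite{As}.

\begin{openproblem}
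Is the set of exceptional times in Theorem~\ref{theo:structure} always of Hausdorff dimension at most one? Example~\ref{ex:stripes} shows that this would be optimal.
\end{openproblem}

\section{Limit flows and straight lines}\label{sec:lines}

\subsection{Standard facts}
We use the following results, together with the area formula and the a.e.\ uniqueness of approximate tangent planes to rectifiable sets \cite{AFP,Fed}.

\begin{enumerate}[(F1)]
\item A sequence of (pluri)subharmonic functions that is locally bounded above, and does not tend to $-\infty$ locally uniformly, has a subsequence converging in $L^1_\loc$ to such a function $U$. The gradients then converge in $L^1_\loc$ as well. Hartogs' lemma gives $\limsup\sup_K(u_n-\varphi)\le\sup_K(U-\varphi)$ for compact $K$ and continuous $\varphi$ \cite[Section~3.2]{Hor}.
\item Let $\nu$ be a finite measure on $\C$. At almost every $z$, both $\sup_r r^{-2}\nu(B(z,r))$ and $\sup_r|\int_{|y-z|>r}(z-y)^{-2}\nu(\dd y)|$ are finite \cite{Stein}. The Stieltjes transform of $\nu$ is approximately differentiable a.e., and its approximate $\partial_{\bar z}$-derivative is $\pi$ times the density of $\nu^{\ac}$ \cite{ABC,APR}.
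\item Let $f\in\BV_\loc(\R^d)$. Then $\cH^{d-1}$-almost every point is a jump point or a point of approximate continuity. The Cantor part vanishes on sets of $\sigma$-finite $\cH^{d-1}$ measure and on the set where the approximate limit of $f$ is $0$. For bounded functions and $\Phi\in C^1$, the usual chain rule holds for the absolutely continuous and Cantor parts of $D(\Phi\circ f)$, and $D(fg)=f^*Dg+g^*Df$. On almost every line in a given direction, $f^*$ is a function of bounded variation that is continuous at the points of approximate continuity of $f$. The variations on these lines integrate to the variation of the directional derivative \cite[Sections~3.7--3.11]{AFP}.
\item The singular part of $Df$ has a polar matrix of rank one (Alberti \cite{Alb}). For a complex function $m\in\BV_\loc(\C^2)$ or $\BV_\loc(\C)$, the singular parts of $|\partial_zm|$ and $|\partial_{\bar z}m|$ therefore coincide.
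\end{enumerate}

\begin{lemma}\label{lem:cone}
Let $v\not\equiv-\infty$ be upper semicontinuous on an open ball or on $\R^d$. Suppose that $|\nabla\psi|\le K$ at every finite local maximum of $v-\psi$, for all $\psi\in C^2$. Then $v$ is $K$-Lipschitz.
\end{lemma}

\begin{proof}
Take a closed ball with centre $x_0$ and radius $r$ in the domain, and $K'>K$. Unless $v\equiv-\infty$ in its interior, the function
$v(x)-K'|x-x_0|-\eps/(r^2-|x-x_0|^2)$
has a finite maximum there. By hypothesis, this maximum can only be attained at $x_0$. Letting $\eps\to0$ and $K'\to K$ gives $v(x)\le v(x_0)+K|x-x_0|$ for $|x-x_0|<r$, and the claim follows.
\end{proof}

\subsection{Compactness}

\begin{proof}[Proof of Proposition~\ref{prop:compact}]
As $t\to\infty$, the rescaled polynomial $P_n(\sqrt t\,z;t)$ is asymptotic to a multiple of a rescaled Hermite polynomial, which has simple zeros. So the discriminant of $P_n(\cdot\,;t)$ vanishes for only finitely many $t$. Elsewhere the zeros are locally holomorphic in $t$ and satisfy $\partial_tz_j=\frac1n\sum_{k\ne j}(z_j-z_k)^{-1}$. For real $f\in C_c^2(\C)$ this gives
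\begin{equation}\label{eq:equilip}
\Big|\partial_t\int f\,\dd\llbracket P_n(\cdot\,;t)\rrbracket\Big|
=\frac1{2n^2}\Big|\sum_{j\ne k}\frac{\partial_zf(z_j)-\partial_zf(z_k)}{z_j-z_k}\Big|
\le\frac12\operatorname{Lip}(\partial_zf).
\end{equation}
The Arzel\`a--Ascoli theorem yields the first two claims. For the last, apply \eqref{eq:equilip} to cut-off functions $f(z/R)$ and let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit_solution}]
Normalize $\max_{|z|\le1}|P_n|=1$. All coefficients then have modulus at most $1$, and \eqref{eq:hermite_bound} gives
\[
u_n(z,t)\le\log\big(1+|z|+\sqrt{|t|}\big)+o(1).
\]
The same bound for the flow from time $t$ back to time $0$ gives
\[
\max_{|z|\le1}u_n(z,t)\ge-\log\big(2+\sqrt{|t|}\big)-o(1).
\]
By (F1), a further subsequence converges in $L^1_\loc(\C^2)$ to a plurisubharmonic $U$ that obeys both bounds. In particular, no slice is identically $-\infty$.

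Let $f\in C_c^2(\C)$. For almost every $t$ we have $\int U(\cdot,t)\Delta f\,\dd A=2\pi\int f\,\dd\nu_t$. The left side is a difference of two finite subharmonic functions of $t$, and the right side is continuous. Both sides are thus everywhere the limits of their averages over small disks, so the identity holds for all $t$. Since $U(\cdot,t)$ grows at most logarithmically, it differs by a constant from a logarithmic potential of $\nu_t$. Hence $2\partial_zU(\cdot,t)=m_t$.

Suppose that $U-\varphi$ has a local maximum at $x_0\in\C^2$. After adding $|x-x_0|^4$ to $\varphi$, it is strict. The sub-mean inequality and $L^1_\loc$-convergence show that $\liminf\sup(u_n-\varphi)\ge(U-\varphi)(x_0)$ on every ball around $x_0$. Together with Hartogs' lemma, this shows that $u_n-\varphi$ has local maxima at points $x_n\to x_0$. There $u_n$ is smooth and $\nabla u_n=\nabla\varphi$. The Hessian of $u_n$ in $z$ is bounded above by that of $\varphi$ and has trace zero, so it is bounded. Letting $n\to\infty$ in \eqref{eq:finite_n} gives \eqref{eq:HJ}.
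\end{proof}

\subsection{Free points}
From now on, $U$ is any solution. We call $z$ \emph{free at time $t$ with velocity $p$} if $U(z,t)>-\infty$ and, for some $K$ and all small $\xi$,
\begin{equation}\label{eq:free}
U(z+\xi,t)\le U(z,t)+\Re(p\xi)+K|\xi|^2.
\end{equation}
This is a Borel condition on $(z,t,p)$, because it can be tested on averages over countably many disks.

\begin{lemma}\label{lem:free}
Fix $t$.
\begin{enumerate}[(a)]
\item The velocity of a free point is unique. The set of free points is a countable union of Borel sets on each of which the velocity is a Lipschitz function.
\item Almost every $z$ is free with velocity $m_t(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that \eqref{eq:free} holds for $(z_1,p_1)$ and $(z_2,p_2)$ with $K=k$ and $|\xi|\le1/k$, and that $|z_1-z_2|\le d\le1/(2k)$. The difference of the two sides of \eqref{eq:free} is nonnegative on $B(z_i,2d)$. By subharmonicity, its mean over that disk is at most $2kd^2$. Both disks contain $B(z_1,d)$. On the latter disk, the two affine functions in \eqref{eq:free} thus differ by $O(kd^2)$ in the mean, so $|p_1-p_2|=O(kd)$. This proves both claims.

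(b) Up to a locally harmonic function, $U(\cdot,t)$ is the logarithmic potential of a finite measure $\nu$. Take a point where the two suprema in (F2) are finite, and translate it to $0$. We have to bound
\[
\int\Big(\log\Big|1-\frac\xi y\Big|+\Re\frac\xi y\Big)\nu(\dd y)
\]
from above by $K|\xi|^2$. For $|y|\le2|\xi|$ the integrand is at most $2|\xi|/|y|$. For $|y|>2|\xi|$ it equals $-\Re(\xi^2/(2y^2))+O(|\xi|^3/|y|^3)$. The bound now follows from (F2).
\end{proof}

\begin{lemma}\label{lem:line}
Let $z_0$ be free at time $t_0$ with velocity $p$. For all small $\tau\in\C$, the point $z_0+\tau p$ is free at time $t_0+\tau$ with velocity $p$, and
\begin{equation}\label{eq:action}
U(z_0+\tau p,t_0+\tau)=U(z_0,t_0)+\tfrac12\Re(\tau p^2).
\end{equation}
\end{lemma}

\begin{proof}
The class of solutions is invariant under translations, addition of constants, and the transformation
$U\mapsto U(z+tp,t)-\Re(pz)-\frac12\Re(tp^2)$.
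So we may assume that $z_0=t_0=p=0$, $U(0,0)=0$ and $U(z,0)\le(K-1)|z|^2$ for $|z|\le r$. With $s=2Kt$, the function
\[
Q(z,t)=K\,\frac{|z|^2-\Re(\bar sz^2)}{1-|s|^2},\qquad|s|<1,
\]
solves \eqref{eq:HJ} classically, and $Q(z,0)=K|z|^2$. By upper semicontinuity, there is $\eta>0$ such that $U-Q<-r^2/2$ for $|z|=r$ and $|t|<\eta$. For $|t|<\eta$ put
\[
v(t)=\max\Big\{-\frac{r^2}2,\ \max_{|z|\le r}(U-Q)(z,t)\Big\}.
\]
Suppose that $v-\psi$ has a local maximum at $t_1$. If $v(t_1)=-r^2/2$, then $\psi$ has a local minimum at $t_1$. Otherwise $U-Q-\psi$ has a local maximum at some $(z_1,t_1)$ with $|z_1|<r$, and \eqref{eq:HJ} for $Q+\psi$ gives $\partial_t\psi(t_1)=0$. In both cases $\nabla\psi(t_1)=0$. By Lemma~\ref{lem:cone}, $v\equiv v(0)=0$, and hence $U\le Q$.

In particular, the subharmonic function $t\mapsto U(0,t)$ is at most $0$ and vanishes at $t=0$. It therefore vanishes identically. Now $U\le Q$ says that $0$ is free with velocity $0$ for all $|t|<\eta$.
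\end{proof}

\subsection{The surface of lines}
For $\ell=(w,p)$, let $D(\ell)$ be the set of times $t$ at which $w+tp$ is free with velocity $p$. It is open by Lemma~\ref{lem:line}. Put
\[
\Lambda_t=\{\ell:t\in D(\ell)\},\qquad\Lambda=\bigcup_{t\in\C}\Lambda_t=\bigcup_{k\ge1}\Lambda_{s_k},
\]
where $(s_k)$ is a dense sequence in $\C$. By Lemma~\ref{lem:free}, in the linear coordinates $(\pi_t(\ell),p)$ the set $\Lambda_t$ is a countable union of Lipschitz graphs, and it agrees with the graph of $m_t$ over almost every point. So $\Lambda$ is countably $2$-rectifiable, and a subset of $\Lambda_t$ is $\cH^2$-null exactly when its image under $\pi_t$ has zero area.

Let $\Lambda^k=\Lambda_{s_k}\setminus\bigcup_{j<k}\Lambda_{s_j}$. For $\cH^2$-almost every $\ell\in\Lambda^k$, let $a=a(\ell)\in\C$ and $b=b(\ell)\ge0$ be the approximate $\partial_z$- and $\partial_{\bar z}$-derivatives of $m_{s_k}$ at $\pi_{s_k}(\ell)$; see (F2). With $\tau=t-s_k$ and $\alpha=|a|^2-b^2$, define
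\begin{equation}\label{eq:J}
J(t,\ell)=|1+\tau a|^2-|\tau|^2b^2,\qquad N(t,\ell)=\partial_tJ=a+\alpha\bar\tau.
\end{equation}
Then $J$ is the Jacobian of $\pi_t\circ(\pi_{s_k}|_{\Lambda^k})^{-1}$, and expanding $|N|^2$ gives
\begin{equation}\label{eq:alphaJ}
\alpha J=|N|^2-b^2.
\end{equation}

\begin{lemma}\label{lem:AB}
Fix $t$. Let $A,B$ be the approximate $\partial_z$- and $\partial_{\bar z}$-derivatives of $m_t$. For almost every $z$, the line $\ell=(z-tm_t(z),m_t(z))$ belongs to $\Lambda_t$, and
\[
J(t,\ell)>0,\qquad A(z)=\frac{N(t,\ell)}{J(t,\ell)},\qquad B(z)=\frac{b(\ell)}{J(t,\ell)}.
\]
\end{lemma}

\begin{proof}
The sets $\Lambda_t$ and $\Lambda_{s_k}$ have the same tangent plane at $\cH^2$-almost every common point. In the coordinates $(\pi_{s_k}(\ell),p)$, this plane consists of the vectors $(\xi,a\xi+b\bar\xi)$. It is also a graph over the coordinate $\xi'=(1+\tau a)\xi+\tau b\bar\xi$ belonging to time $t$. Hence $J\ne0$, and solving for $\xi$ gives
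\[
\xi=\frac{\overline{(1+\tau a)}\,\xi'-\tau b\,\overline{\xi'}}J,\qquad a\xi+b\bar\xi=\frac NJ\,\xi'+\frac bJ\,\overline{\xi'}.
\]
If $b>0$, then $B\ge0$ forces $J>0$. If $b=0$, then $J\ge0$ by \eqref{eq:J}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:transport}]
Take $U$ from Proposition~\ref{prop:limit_solution}. Parts (a) and (b) follow from Lemma~\ref{lem:free}. On $\Lambda^k$, let $\omega$ be the measure that corresponds to $(b/\pi)\,\dd A$ under the injective map $\pi_{s_k}$. By the area formula and Lemma~\ref{lem:AB}, the measure $(\pi_t)_\#(\omega|_{\Lambda_t})$ has density $b/(\pi J)=B/\pi$. By (F2), this is the density of $\nu_t^{\ac}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof_main}

\subsection{An identity on the space of lines}
Call a solution \emph{tame} if it is locally Lipschitz and $m\in\BV_\loc(\C^2)$. For a tame solution and a function $g(t,\ell)$ on $\C\times\C^2$, write
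\[
g^*(z,t)=\tfrac12\big[g(t,\ell^+)+g(t,\ell^-)\big],\qquad\ell^\pm=\big(z-tm^\pm(z,t),\,m^\pm(z,t)\big).
\]
Below, $\partial_tg$ denotes the derivative at fixed $\ell$.

\begin{lemma}\label{lem:burgers}
Every locally Lipschitz solution satisfies, in the sense of distributions,
\begin{equation}\label{eq:burgers}
\partial_tm=-\tfrac12\partial_z(m^2),\qquad\partial_t\bar m=-\tfrac12\partial_{\bar z}(m^2).
\end{equation}
\end{lemma}

\begin{proof}
At almost every $(z,t)$, the function $U$ is differentiable and $z$ is free with velocity $m$. Differentiating \eqref{eq:action} gives $\partial_tU+m\,\partial_zU=m^2/4$, that is, $\partial_tU=-m^2/4$. Now apply $2\partial_z$ and $2\partial_{\bar z}$.
\end{proof}

\begin{lemma}\label{lem:identity}
Let $U$ be tame and $\chi\in C_c^1(\C^2)$. Let $g(t,\ell)$ be a bounded Borel function that is $C^1$ in $t$, with bounded $t$-gradient. Then
\begin{equation}\label{eq:identity}
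\int\Big[(\partial_t\chi+m\,\partial_z\chi)\,g^*+\chi\,(\partial_tg)^*\Big]\dd V+\int\chi\,g^*\,\dd(\partial_zm)=0.
\end{equation}
\end{lemma}

\begin{proof}
For a bounded $\BV$ function $h$, consider the measure $Xh=\partial_th+m^*\partial_zh$. Since $\partial_{\bar z}m=\partial_z\bar m$, the product rule turns \eqref{eq:burgers} into $Xm=X\bar m=0$.

Assume first that $g$ is $C^1$ in all variables, and put $h=\chi(z,t)\,g(t,z-tm,m)$. We claim that $Xh$ is $\dd V$ times the bracket in \eqref{eq:identity}. For the absolutely continuous and Cantor parts this is the chain rule. Indeed, the terms containing derivatives of $m$ are multiples of $Xm$ and $X\bar m$, and $\partial_t+p\,\partial_z$ annihilates $z-tp$ and its conjugate.

On the jump set of $m$ we have $Xh=(h^+-h^-)\,\sigma\,\cH^3$, where the scalar $\sigma$ depends only on $m^*$ and the normal vector. The same formula holds for $m$ in place of $h$. Since $Xm=0$ and $m^+\ne m^-$, we get $\sigma=0$. This proves the claim.

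By the product rule, $\partial_th+\partial_z(mh)=Xh+h^*\partial_zm$. The left side has integral zero, and $h^*=\chi g^*$. This gives \eqref{eq:identity}.

The identity contains no derivative in $\ell$. By a monotone class argument, it extends to $g=\psi(\ell)\gamma(t)$ with $\psi$ bounded Borel and $\gamma\in C^1$. For general $g$, let $K$ be a closed disk containing the times in the support of $\chi$. The map $\ell\mapsto g(\cdot,\ell)$ is a bounded Borel map into the separable space $C^1(K)$. It is a bounded pointwise limit of simple maps, and dominated convergence completes the proof.
\end{proof}

\subsection{The Hessian is a measure}

\begin{proof}[Proof of Theorem~\ref{theo:PDE}(a)]
\emph{Step 1: tame solutions.} Fix $\kappa,M>0$. For the lines $\ell\in\Lambda$ at which $a,b$ are defined and $|a|,b\le M$, put
\[
g(t,\ell)=\frac{\overline{N}}{R},\qquad R=\sqrt{|N|^2+b^2+\kappa}.
\]
For all other $\ell$ put $g=0$. Then $|g|\le1$ and Lemma~\ref{lem:identity} applies. The absolutely continuous part of $\partial_zm$ is $A\,\dd V$. By (F4), the variation of its singular part is the singular part $(\partial_{\bar z}m)^s$ of the positive measure $\partial_{\bar z}m$. So \eqref{eq:identity} gives
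\begin{equation}\label{eq:tested}
\Big|\int\chi\,(\partial_tg+Ag)\,\dd V\Big|\le\int|\partial_t\chi+m\,\partial_z\chi|\,\dd V+\int\chi\,\dd(\partial_{\bar z}m)^s,
\end{equation}
where $g$ and $\partial_tg$ are evaluated at the line $(z-tm,m)$.

We have $\partial_tN=0$ and $\partial_t\overline N=\alpha$. By Lemma~\ref{lem:AB}, at almost every point where $|a|,b\le M$,
\[
\partial_tg=\frac\alpha R\Big(1-\frac{|N|^2}{2R^2}\Big),\qquad Ag=\frac{|N|^2}{JR}.
\]
Both quantities are real, and the second is nonnegative. The factor in parentheses lies in $(0,1]$. By \eqref{eq:alphaJ} we have $\alpha\ge-b^2/J$, and also $R\ge b$. Therefore
\[
\partial_tg\ge-\frac bJ=-B.
\]
Moreover, $|N|^2/\sqrt{|N|^2+b^2}\ge|N|-b$ if $N\ne0$, so in all cases
\[
\liminf_{\kappa\to0}Ag\ge\frac{|N|-b}J=|A|-B.
\]
The integrand in \eqref{eq:tested} is bounded below by the integrable function $-\chi B$. We let $\kappa\to0$ and then $M\to\infty$. By Fatou's lemma, the right side of \eqref{eq:tested} is an upper bound for $\int\chi(|A|-2B)\,\dd V$. Adding the singular parts yields
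\[
\int\chi\,\dd|\partial_zm|\le2\int\chi\,\dd(\partial_{\bar z}m)+\int|\partial_t\chi+m\,\partial_z\chi|\,\dd V,
\]
which is \eqref{eq:main_estimate}.

\emph{Step 2: general solutions.} For $x\in\C^2$ let
\[
U^\eps(x)=\max_{y\in\C^2}\Big[U(x+y)-\frac{|y|^2}{2\eps}\Big].
\]
This function is finite and bounded above by a function of linear growth. Since $U^\eps+|x|^2/(2\eps)$ is convex, $U^\eps$ is locally Lipschitz and its gradient is in $\BV_\loc$. As a continuous supremum of plurisubharmonic functions, it is plurisubharmonic. If $U^\eps-\varphi$ has a local maximum at $x$ and $y$ is a maximizer above, then $U-\varphi(\cdot-y)$ has a local maximum at $x+y$. So $U^\eps$ is a tame solution.

As $\eps\downarrow0$, the functions $U^\eps$ decrease to $U$. By (F1), their gradients converge in $L^1_\loc$. The right side of \eqref{eq:main_estimate} therefore converges, and the left side is lower semicontinuous.
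\end{proof}

Thus both $\partial_zm$ and $\partial_{\bar z}m$ are measures. By slicing, $m_t\in\BV_\loc(\C)$ for almost every $t$. If $U$ is locally Lipschitz, then the $z$-derivatives of $m^2$ are measures too. By \eqref{eq:burgers} and its conjugate, so are the $t$-derivatives of $m$. Hence \emph{every locally Lipschitz solution is tame}.

\subsection{There is no Cantor part}

\begin{lemma}\label{lem:graph}
Let $f\in\BV_\loc(\C^2)$, and let $S$ be a Borel set of points of approximate continuity. Suppose that $\{(z,f^*(z,t)):(z,t)\in S\}$ is $\cH^2$-null for almost every $t$. Then $|\partial_zf|(S)=|\partial_{\bar z}f|(S)=0$.
\end{lemma}

\begin{proof}
By Eilenberg's inequality \cite[2.10.25]{Fed}, almost every section $\{\Im z=y\}$ of an $\cH^2$-null set is $\cH^1$-null. So, for almost every $(y,t)$, the graph of $h(x)=f^*(x+\ii y,t)$ over the corresponding section $E$ of $S$ has zero length. By (F3), $h$ has locally bounded variation and is continuous at the points of $E$. Complete its graph by segments at the jumps and parametrize the resulting simple curve by arc length. This shows that $|Dh|(E)$ is at most the length of the graph over $E$, so $|Dh|(E)=0$. Integration over $(y,t)$ gives $|D_xf|(S)=0$. The derivative in $y$ is treated in the same way.
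\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:PDE}(b)]
\emph{Step 1: locally Lipschitz solutions.} Such a solution is tame. Apply Lemma~\ref{lem:identity} with $g$ the indicator function of $\C^2\setminus\Lambda$. By Lemma~\ref{lem:free}(b), $g^*=0$ almost everywhere, so the first integral in \eqref{eq:identity} vanishes. Since $\chi$ is arbitrary, the measure $g^*\,\partial_zm$ is zero.

Let $Z\subset\C^2$ be a Borel set of zero volume, consisting of points of approximate continuity, that carries the Cantor part of $\partial_zm$. By what we have just shown, this Cantor part is carried by
\[
S=\{(z,t)\in Z:\ (z-tm^*,m^*)\in\Lambda\}.
\]
For each $\ell$ at which it is defined, $J(\cdot,\ell)$ is a nonzero real polynomial, so its zero set has zero area. By Fubini's theorem, almost every $t$ has two properties: $J(t,\ell)\ne0$ for $\cH^2$-almost every $\ell\in\Lambda$, and the slice $Z_t$ has zero area. For such $t$, the area formula shows that $\Lambda\cap\pi_t^{-1}(Z_t)$ is $\cH^2$-null. Up to a linear change of coordinates, this set contains the graph of $m^*(\cdot,t)$ over the slice of $S$.

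Lemma~\ref{lem:graph} now shows that $\partial_zm$ has no Cantor part. By (F4), neither has $\partial_{\bar z}m$. By slicing, $m_t\in\SBV_\loc(\C)$ for almost every $t$.

\emph{Step 2: general solutions.} For integers $L$ larger than the constant $C$ in Definition~\ref{def:solution}, let
\[
U^L(z,t)=\max_{y\in\C}\big[U(z+y,t)-L|y|\big].
\]
The growth bound on $U$ shows that the maximum is attained and that $U^L$ is upper semicontinuous. As for $U^\eps$, it follows that $U^L$ is a solution. It is $L$-Lipschitz in $z$. At a local maximum of $U^L-\varphi$ we thus have $|\partial_z\varphi|\le L/2$, and then $|\partial_t\varphi|\le L^2/4$ by \eqref{eq:HJ}. By Lemma~\ref{lem:cone}, $U^L$ is Lipschitz, so Step 1 applies to $m^L=2\partial_zU^L$.

Fix $t$ such that $m_t\in\BV_\loc$ and $m_t^L\in\SBV_\loc$ for all $L$. This holds for almost every $t$. Let $z_0$ be a point of approximate continuity of $m_t$ and of all $m_t^L$. By (F3), the set of such points carries $D^cm_t$. Put $u=U(\cdot,t)$ and $p=m_t^*(z_0)$. The averages of $u$ over $B(z_0,r)$ converge to $u(z_0)$. Poincar\'e's inequality on dyadic disks therefore shows that $u(z_0)$ is finite and
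\begin{equation}\label{eq:first_order}
\frac1{r^2}\int_{B(z_0,r)}\big|u(z)-u(z_0)-\Re(p(z-z_0))\big|\,\dd A=o(r).
\end{equation}
The sub-mean inequality gives $u(z)\le u(z_0)+O(|z-z_0|)$ near $z_0$. Together with the growth bound, this implies $U^L(z_0,t)=u(z_0)$ for all large $L$.

The function $U^L(\cdot,t)\ge u$ also satisfies \eqref{eq:first_order}, with $p^L=(m_t^L)^*(z_0)$ in place of $p$. Hence $\Re((p^L-p)\xi)\ge0$ for all $\xi$, and $p^L=p$. So $D^cm_t$ is carried by the union over $L$ of the sets where $m_t-m_t^L$ has approximate limit $0$. On each of these sets, $D^cm_t=D^c(m_t-m_t^L)$ vanishes by (F3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:structure}]
By Proposition~\ref{prop:limit_solution} and Theorem~\ref{theo:PDE}, $m_t\in\SBV_\loc(\C)$ for almost every $t$. The jump part of $\pi\nu_t=\partial_{\bar z}m_t$ is $\frac12(m_t^+-m_t^-)\,\mathsf n\,\cH^1|_{\Gamma_t}$, where the unit normal $\mathsf n$ is regarded as a complex number. Since $\nu_t$ is positive, this gives \eqref{eq:decomposition}.
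\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:isotropic}]
By \cite{HHJK}, $\llbracket P_n(\cdot\,;t)\rrbracket\to\nu_t$ in probability for each $t\in\C$. Along a subsequence, the convergence is almost sure for all $t$ in a countable dense set. By \eqref{eq:equilip} it then holds for all $t$, so $(\nu_t)$ is a limit flow. Since $\nu_t$ is a rotation of $\nu_{|t|}$, the exceptional set in Theorem~\ref{theo:structure} can be taken rotationally invariant.
\end{proof}

\section{Proof of Theorem~\ref{theo:lipschitz}}\label{sec:proof_lipschitz}

Let $U_t$ be the logarithmic potential of $\nu_t$. We use the following content of \cite[Theorem~1.12]{HV}. Each $U_t$ is Lipschitz with constant $\|m_0\|_\infty$. For $t\ne0$, the value $U_t(z)$ is the min--max, over contours joining the two valleys at infinity, of the $C^1$ function
\[
w\mapsto U_0(w)+\Re\frac{(z-w)^2}{2t}.
\]
All we need from this formula is that $U_t(z)$ is a critical value of that function. Its critical points are the solutions of $T_t(w)=z$. So every $z$ has a preimage $w$ under $T_t$ such that
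\begin{equation}\label{eq:critical}
U_t(T_t(w))=U_0(w)+\tfrac12\Re\big(t\,m_0(w)^2\big).
\end{equation}

Both sides of \eqref{eq:critical} are locally Lipschitz in $w$. Their differentials thus agree at almost every $w$ where \eqref{eq:critical} holds, and the differential of the right side is $\Re(m_0\,\dd T_t)$. A Lipschitz map sends null sets, and also its critical set, to null sets. For almost every $z$, the differential $\dd T_t$ is therefore invertible at the chosen preimage $w$, and the chain rule gives $m_t(z)=m_0(w)$. In other words,
\begin{equation}\label{eq:on_graph}
W_t(z):=z-tm_t(z)\quad\text{satisfies}\quad m_0(W_t(z))=m_t(z),\quad T_t(W_t(z))=z
\end{equation}
for almost every $z$.

\emph{Part (a).} Since $U_0\in C^{1,1}$, the set $\Lambda_0$ is the whole graph of $m_0$. By Theorem~\ref{theo:transport} at time $0$, the measure $\omega|_{\Lambda_0}$ projects to $\nu_0$. By \eqref{eq:on_graph}, $\Lambda_t\subset\Lambda_0$ up to an $\cH^2$-null set. The claim follows from Theorem~\ref{theo:transport} with $S_t=\pi_0(\Lambda_t\cap\Lambda_0)$.

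\emph{Part (b).} By \eqref{eq:on_graph}, $W_t$ is injective on a set of full measure. It moves points by at most $|t|\,\|m_0\|_\infty$. The area formula gives, for its approximate differential,
\[
\int_{B(0,R)}|\det DW_t|\,\dd A\le\pi\big(R+|t|\,\|m_0\|_\infty\big)^2.
\]
Moreover, $\det DW_t=|1-tA|^2-|t|^2B^2$, so
\[
|t|\,|A|\le1+|t|B+|\det DW_t|^{1/2}.
\]
For almost every $t$ we know that $m_t\in\BV_\loc$. By (F4) and $\nu_t(\C)=1$, the singular part of $|\partial_zm_t|$ has mass at most $\pi$, and $\int B\,\dd A\le\pi$. Hence $|Dm_t|(B(0,R))$ is bounded uniformly for almost all $t$ in any compact subset of $\C\setminus\{0\}$. The map $t\mapsto m_t$ is continuous in $L^1_\loc$, so lower semicontinuity of the variation gives $m_t\in\BV_\loc$ for every $t\ne0$. For $t=0$ this holds by assumption.

The solution attached to the flow is Lipschitz in $z$, and therefore Lipschitz, as in the last step of the proof of Theorem~\ref{theo:PDE}(b). By \eqref{eq:burgers},
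\[
\partial_t\int f\,\dd\nu_t=-\frac1{2\pi}\int m_t^2\,\partial_z\partial_{\bar z}f\,\dd A
\]
in the sense of distributions. The right side is continuous in $t$, so the identity holds classically. It remains to integrate by parts and to use $\partial_{\bar z}(m_t^2)=2\pi\,m_t^*\nu_t$.

\emph{Part (c).} The graph of $m_0$ is closed. By \eqref{eq:on_graph}, it contains $(z-tm_t^*(z),m_t^*(z))$ at every point $z$ of approximate continuity of $m_t$. Let $Z$ be a Borel null set of such points that carries $D^cm_t$. If the Jacobian of $T_t$ is nonzero almost everywhere, then $T_t^{-1}(Z)$ is null. The graph of the Lipschitz function $m_0$ over $T_t^{-1}(Z)$ is then $\cH^2$-null, and so is the graph of $m_t^*$ over $Z$. Lemma~\ref{lem:graph}, applied to $m_t$ regarded as a function on $\C^2$ that does not depend on the second variable, gives $D^cm_t=0$. As before, \eqref{eq:decomposition} follows.

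Finally, the Jacobian of $T_t$ at $w$ is $|1+t\,\partial_wm_0|^2-|t|^2|\partial_{\bar w}m_0|^2$. On a real line through $t=0$, this is a polynomial of degree at most two that equals $1$ at the origin. So almost every $w$ is a critical point for at most two times on the line. Only countably many of these times can then have a critical set of positive area. \qed

\begin{thebibliography}{99}

\bibitem{Alb} G.~Alberti, Rank one property for derivatives of functions with bounded variation, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 123 (1993), 239--274.

\bibitem{ABC} G.~Alberti, S.~Bianchini and G.~Crippa, On the $L^p$-differentiability of certain classes of functions, \emph{Rev. Mat. Iberoam.} 30 (2014), 349--367.

\bibitem{ADL} L.~Ambrosio and C.~De Lellis, A note on admissible solutions of 1D scalar conservation laws and 2D Hamilton--Jacobi equations, \emph{J. Hyperbolic Differ. Equ.} 1 (2004), 813--826.

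\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{APR} L.~Ambrosio, A.~C.~Ponce and R.~Rodiac, Critical weak-$L^p$ differentiability of singular integrals, \emph{Rev. Mat. Iberoam.} 36 (2020), 2033--2072.

\bibitem{As} T.~Assiotis, On the heat flow conjecture for random matrices, arXiv:2608.05185, 2026.

\bibitem{BDR} S.~Bianchini, C.~De Lellis and R.~Robyr, SBV regularity for Hamilton--Jacobi equations in $\R^n$, \emph{Arch. Ration. Mech. Anal.} 200 (2011), 1003--1021.

\bibitem{Biane} P.~Biane, On the free convolution with a semi-circular distribution, \emph{Indiana Univ. Math. J.} 46 (1997), 705--718.

\bibitem{Ch} J.~Chandler, The additive Hall--Ho conjecture and deterministic limits for polynomial zeros, Hexagon preprint 2612.02246, 2026 (as cited in \cite{HV}).

\bibitem{CIL} M.~G.~Crandall, H.~Ishii and P.-L.~Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.

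\bibitem{DOW} C.~De Lellis, F.~Otto and M.~Westdickenberg, Structure of entropy solutions for multi-dimensional scalar conservation laws, \emph{Arch. Ration. Mech. Anal.} 170 (2003), 137--184.

\bibitem{Fed} H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{HH} B.~C.~Hall and C.-W.~Ho, The heat flow conjecture for polynomials and random matrices, \emph{Lett. Math. Phys.} 115 (2025), Paper No.~60.

\bibitem{HHJK} B.~C.~Hall, C.-W.~Ho, J.~Jalowy and Z.~Kabluchko, Zeros of random polynomials undergoing the heat flow, \emph{Electron. J. Probab.} 30 (2025), 1--55; arXiv:2308.11685.

\bibitem{HV} B.~C.~Hall and T.~Vu, Heat flow on polynomials: A proof of the heat flow conjecture and universality, arXiv:2612.39626, 2026.

\bibitem{HJK} A.~H\"ofert, J.~Jalowy and Z.~Kabluchko, Zeros of polynomial powers under the heat flow, arXiv:2512.17808, 2025.

\bibitem{Hor} L.~H\"ormander, \emph{Notions of Convexity}, Birkh\"auser, 1994.

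\bibitem{Ja} J.~Jalowy, Heat flow and repeated differentiation of polynomials with i.i.d.\ roots, arXiv:2609.24867, 2026.

\bibitem{Kab} Z.~Kabluchko, Lee--Yang zeroes of the Curie--Weiss ferromagnet, unitary Hermite polynomials, and the backward heat flow, arXiv:2203.05533, 2022.

\bibitem{KZ} Z.~Kabluchko and D.~Zaporozhets, Asymptotic distribution of complex zeros of random analytic functions, \emph{Ann. Probab.} 42 (2014), 1374--1395.

\bibitem{LPT} P.-L.~Lions, B.~Perthame and E.~Tadmor, A kinetic formulation of multidimensional scalar conservation laws and related equations, \emph{J. Amer. Math. Soc.} 7 (1994), 169--191.

\bibitem{Stein} E.~M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{VW} M.~Voit and J.~H.~C.~Woerner, Limit theorems for Bessel and Dunkl processes of large dimensions and free convolutions, \emph{Stochastic Process. Appl.} 143 (2022), 207--253.

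\bibitem{Vu} T.~Vu, Deterministic elliptic universality for polynomial heat flow, arXiv:2612.38434, 2026.

\end{thebibliography}

\end{document}
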